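\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\title[Minimal rational curves on symmetric varieties]{A short proof of the theorems of Hwang and Li on minimal rational curves on symmetric varieties}
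\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a nonsingular equivariant compactification of a symmetric space $G/H$. Hwang and Li proved that minimal rational curves through a base point of $X$ are closures of geodesics when the variety of minimal rational tangents (VMRT) is Gauss-nondegenerate. They also proved that the VMRT is a Gauss-nondegenerate adjoint orbit closure when $G/H$ is a simple algebraic group and $X$ is not a projective space. We give short proofs of both theorems. The first follows from a conservation law along rational curves. For the second, we compare the weights of a single $\C^*$-action and find that the VMRT is in fact nonsingular. The same comparison applies when $G$ is simple.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\C$. We write $\BP V$ for the space of lines in a vector space $V$ and $\widehat{Z} \subset V$ for the affine cone over a subvariety $Z \subset \BP V$. We call $Z$ {\em Gauss-nondegenerate} if its Gauss map $[v] \mapsto T_v\widehat{Z}$ is generically finite on every irreducible component. The identity component of an algebraic group $H$ is $H^0$.

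\medskip
This paper concerns minimal rational curves and their varieties of minimal rational tangents (VMRT, see Definition \ref{d.vmrt}) on the following class of varieties.

\begin{definition}\label{d.symmetric}
Let $\sigma$ be an involution of a connected linear algebraic group $G$, not necessarily reductive, with fixed subgroup $G^{\sigma}$.
\begin{itemize}
\item[(i)] If $(G^{\sigma})^0 \subset H \subset G^{\sigma}$ is a subgroup, we call $(G,H,\sigma)$, or simply $G/H$, a {\em symmetric space}. We write $\fg = \fh \oplus \fm$ for the decomposition of the Lie algebra of $G$ into the $(+1)$- and $(-1)$-eigenspaces of $\sigma$.
\item[(ii)] An {\em equivariant compactification} of $G/H$ is a projective $G$-variety $X$ containing $G/H$ as an open orbit. A {\em base point} is a point $o$ of this orbit. After conjugating $\sigma$ and $H$, we always assume that its stabilizer is $H$.
\item[(iii)] The symmetric space has type $({\bf G})$ if $G = S \times S$ for a simple algebraic group $S$, with $\sigma$ exchanging the factors and $H$ the diagonal. It has type $({\bf S})$ if $G$ is simple.
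\end{itemize}
\end{definition}

The case of toric varieties was settled in \cite{CFH}: there the VMRT is linear. Wonderful compactifications were studied by Brion and Fu for type $({\bf G})$ and by Brion, Kim and Perrin in general. They determine the VMRT explicitly by means of the boundary divisors, and obtain in particular the following (\cite[Theorem 1.1]{BF}, \cite[Theorem 1.1]{BKP}).

\begin{theorem}\label{t.BKP}
Let $X$ be a nonsingular equivariant compactification of a symmetric space of a reductive group. Suppose that the natural rational map from $X$ to the wonderful compactification of the adjoint symmetric space is a morphism. Then the VMRT at a base point of any family of minimal rational curves on $X$ is nonsingular.
\end{theorem}

Arbitrary nonsingular compactifications were treated by Hwang and Li. Our purpose is to give simpler proofs of their two main results \cite[Theorems 1.4 and 1.5]{HL}, which read as follows.

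\begin{theorem}\label{t.main1}
Let $\sK$ be a family of minimal rational curves on a nonsingular equivariant compactification $X$ of any symmetric space $G/H$. If its VMRT $\sC_o$ at a base point $o$ is Gauss-nondegenerate, then every member of $\sK$ through $o$ is the closure of $\exp(\C v)\cdot o$ for some $v \in \fm$. Equivalently, it is the closure of a geodesic of the canonical torsion-free connection of $G/H$.
\end{theorem}

\begin{theorem}\label{t.main2}
Let $\sK$ be a family of minimal rational curves on a nonsingular equivariant compactification $X$ of a symmetric space of type $({\bf G})$. Unless $X$ is a projective space, the following hold at a base point $o$.
\begin{itemize}
\item[(i)] The VMRT $\sC_o$ is Gauss-nondegenerate.
\item[(ii)] The members of $\sK$ through $o$ are closures of 1-parameter subgroups.
\item[(iii)] The group $H$ has a dense orbit in $\sC_o$.
\end{itemize}
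\end{theorem}

In \cite{HL}, Theorem \ref{t.main1} is derived from the theory of cone structures and characteristic conic connections. We replace this theory by the fact that a section of $T^*X$ along a rational curve has constant pairing with every vector field on $X$. Differentiating once shows that the Gauss map of the VMRT is constant along the curve.

The proof of Theorem \ref{t.main2} (i) in \cite{HL} excludes positive-dimensional Gauss fibers. It uses the Cauchy characteristics of \cite{HM04}, the classification of projectivized nilpotent orbit closures with nonsingular normalization, a computation in type ${\rm G}_2$, a long study of adjoint-invariant varieties fibered by subalgebras, and results on compactifications of ${\rm SL}_2(\C)$. We need none of these. We show directly that the VMRT is nonsingular, so that (i) becomes a classical fact of projective geometry. By Borel's fixed point theorem, it is enough to examine the tangent map over a highest weight line. There, a weight vector killed by its differential has weight at most $-3$ for a suitable $\C^*$-action, whereas the weights of the target lie between $-4$ and $-1$. Hence the tangent map would contract an entire arc, which is impossible because it is finite.

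This argument uses so little about the group that it also gives the extension to type $({\bf S})$ left open in \cite{HL}.

\begin{theorem}\label{t.main3}
Let $\sK$ be a family of minimal rational curves on a nonsingular equivariant compactification $X$ of a symmetric space of type $({\bf G})$ or $({\bf S})$. Then $\sC_o$ is nonsingular. If $X$ is not a projective space, then moreover
\begin{itemize}
\item[(i)] either $\sC_o$ is Gauss-nondegenerate, or $\fm$ splits into two irreducible $H^0$-modules $\fm^{\pm}$ and each component of $\sC_o$ is one of $\BP\fm^{\pm}$;
\item[(ii)] every member of $\sK$ through $o$ is the closure of $\exp(\C v)\cdot o$ for some $v \in \fm$; and
\item[(iii)] $H^0$ has a dense orbit in each component of $\sC_o$.
\end{itemize}
\end{theorem}

The second case of (i) occurs for the compactification $\BP^r \times (\BP^r)^*$ of ${\rm SL}_{r+1}/{\rm GL}_r$, $r \geq 2$. Theorem \ref{t.main3} also answers a question in the introduction of \cite{HL}: the $7$-dimensional nilpotent orbit closure in $\BP\fg_2$, being singular, is not the VMRT of a nonsingular equivariant compactification of ${\rm G}_2$.

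Several ideas below have earlier sources. The reduction to a Borel-fixed curve is due to Brion and Fu \cite[Section 2]{BF}, and Lemma \ref{l.fiber} is a variant of their Lemma 2.2. The countability argument in Lemma \ref{l.orbit} is that of \cite[Corollary 4.2]{HL}. The conserved quantity in Lemma \ref{l.conservation} is the moment map of $T^*X$, as in Noether's theorem; this map was related to the dual variety of the VMRT by Liu \cite{Liu}, for a different purpose. No result of \cite{HL} is used in our proofs.

Section \ref{s.review} states the standard facts that we need. Theorem \ref{t.main1} is proved in Section \ref{s.geodesic} and Theorem \ref{t.main2} in Section \ref{s.group}. Section \ref{s.simple}, which is not needed for these two theorems, treats type $({\bf S})$.

\section{Review of results on minimal rational curves}\label{s.review}

\begin{definition}\label{d.vmrt}
Let $X$ be a nonsingular projective variety and let $\sK$ be an irreducible component of the normalized space of rational curves on $X$. Denote by $\rho: \sU \to \sK$ the universal $\BP^1$-bundle and by $\mu: \sU \to X$ the evaluation map.
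\begin{itemize}
\item[(i)] We call $\sK$ a {\em family of minimal rational curves} if $\sK_x := \mu^{-1}(x)$ is nonempty and projective for general $x \in X$. A point of $\sK_x$ is the class $[f]$, modulo $\Aut(\BP^1,0)$, of a birational parametrization $f: \BP^1 \to X$ of a member of $\sK$ with $f(0) = x$.
\item[(ii)] The {\em tangent map} $\tau$ sends $[f] \in \sK_x$ to $[f'(0)] \in \BP T_xX$. The closure $\sC_x$ of its image is the {\em VMRT} at $x$.
\item[(iii)] For any morphism $f: \BP^1 \to X$ with $f(0) = x$, we set
$$P(f) := \{ u \in T_xX \mid \langle \omega(0), u \rangle = 0 \mbox{ for all } \omega \in H^0(\BP^1, f^*T^*X)\}.$$
\end{itemize}
\end{definition}

In the next proposition, (i) is basic deformation theory \cite[II.1.7, II.2.15, II.2.16, II.3.11]{Ko}, (ii) is \cite[Theorems 3.3 and 3.4]{Ke}, and (iii) is \cite[IV.2.9]{Ko} together with \cite[Proposition 2.3]{Hw}. See also the summary in \cite[Section 2]{Ar}.

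\begin{proposition}\label{p.basic}
Let $\sK$ be a family of minimal rational curves and let $x \in X$ be general.
\begin{itemize}
\item[(i)] $\sK_x$ is nonsingular of pure dimension, say $p$. The maps $f$ with $[f] \in \sK_x$ form an open subset of $\Hom(\BP^1,X; 0 \mapsto x)$, which is a principal $\Aut(\BP^1,0)$-bundle over $\sK_x$. The space $T_{[f]}\sK_x$ consists of the sections of $f^*TX$ vanishing at $0$, modulo the images of the vector fields on $\BP^1$ vanishing at $0$.
\item[(ii)] We have $f'(0) \neq 0$ for all $[f] \in \sK_x$, and $\tau: \sK_x \to \BP T_xX$ is a finite morphism.
\item[(iii)] For $[f]$ in a dense Zariski-open subset of $\sK_x$, the bundle $f^*TX$ is the sum of $\sO(2) \oplus \sO(1)^{\oplus p}$ and a trivial bundle, and $T_{f'(0)}\widehat{\sC}_x$ is the fiber of $\sO(2) \oplus \sO(1)^{\oplus p}$ at $0$. In other words, $T_{f'(0)}\widehat{\sC}_x = P(f)$.
\end{itemize}
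\end{proposition}

We also use two well-known characterizations of projective space. The first is Zak's theorem \cite[Corollary 3.4.18]{La}. The second is due to \cite{CMS}; see also \cite[Theorem 1.1]{Ar}.

\begin{proposition}\label{p.linear}
\begin{itemize}
\item[(i)] An irreducible nonsingular projective variety $Z \subset \BP V$ is a linear subspace or has finite Gauss map.
\item[(ii)] If a family of minimal rational curves on $X$ satisfies $\sC_x = \BP T_xX$ for general $x$, then $X$ is a projective space.
\end{itemize}
\end{proposition}

\begin{notation}\label{n.setting}
From now on, $X$ is a nonsingular equivariant compactification of a symmetric space $G/H$ with base point $o$, and $\sK$ is a family of minimal rational curves on $X$. An element $u \in \fg$ induces a vector field $u_X$ on $X$. The map $u \mapsto u_X(o)$ vanishes on $\fh$ and identifies $\fm$ with $T_oX$.

The connected group $G$ preserves $\sK$. Hence Proposition \ref{p.basic} holds at $o$, and $\tau: \sK_o \to \BP\fm$ is $H$-equivariant. Since $\mu^{-1}(G/H) = G \times_H \sK_o$ is irreducible, $H$ permutes transitively the components of $\sK_o$, and therefore those of $\sC_o$.
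\end{notation}

\section{Minimal rational curves with Gauss-nondegenerate VMRT}\label{s.geodesic}

The following lemma holds for every rational curve through $o$.

\begin{lemma}\label{l.conservation}
Let $f: \BP^1 \to X$ be a morphism with $f(0) = o$.
\begin{itemize}
\item[(i)] On a small disc $\Delta \subset \C$ around $0$, there is a holomorphic map $g: \Delta \to G$ with $g(0) = 1$, $f(t) = g(t)\cdot o$ and $v(t) := g(t)^{-1}g'(t) \in \fm$.
\item[(ii)] Set $f_t(z) := g(t)^{-1}\cdot f(z+t)$, so that $f_t(0) = o$ and $f_t'(0) = v(t)$. Then the subspace $P(f_t) \subset \fm$ does not depend on $t \in \Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Take any local lift $g_1$ of $f$ with $g_1(0) = 1$. Let $h: \Delta \to H$ solve the differential equation $h'h^{-1} = -(g_1^{-1}g_1')_{\fh}$ with $h(0) = 1$, where a subscript denotes a component in $\fg = \fh \oplus \fm$. Then $g := g_1h$ satisfies $g^{-1}g' = \Ad_{h^{-1}}\big((g_1^{-1}g_1')_{\fm}\big) \in \fm$. This proves (i).

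The sections of $f_t^*T^*X$ are exactly the translates $\omega_t(z) := g(t)^*\omega(z+t)$ of the sections $\omega$ of $f^*T^*X$. Fix $\omega$. For $u \in \fg$, the function $\langle \omega, u_X \circ f\rangle$ is holomorphic on $\BP^1$, so it is a constant $\phi(u)$. This defines $\phi \in \fg^*$. As $g(t)$ carries $u_X(o)$ to $(\Ad_{g(t)}u)_X(f(t))$, we have
$$\langle \omega_t(0), u_X(o)\rangle = \phi(\Ad_{g(t)}u) \quad \mbox{ for all } u \in \fg,\ t \in \Delta.$$
Differentiate this identity, and then apply it to $[v(t),u]$:
$$\frac{d}{dt}\langle \omega_t(0), u_X(o)\rangle = \phi\big(\Ad_{g(t)}[v(t),u]\big) = \langle \omega_t(0), [v(t),u]_X(o)\rangle.$$
For $u \in \fm$ the right-hand side is zero, because $[\fm,\fm] \subset \fh$. Thus $\omega_t(0) \in T_o^*X$ is independent of $t$ for each $\omega$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main1}]
Since $\tau$ is finite and $\sC_o$ is Gauss-nondegenerate, there is a dense open subset $U \subset \sK_o$ on which Proposition \ref{p.basic} (iii) holds and such that the Gauss map is defined and immersive at each point of $\tau(U)$.

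Let $[f] \in U$ and $v := f'(0) \in \fm$, and use the notation of Lemma \ref{l.conservation}. For small $t$ we have $[f_t] \in U$, so $T_{v(t)}\widehat{\sC}_o = P(f_t)$ is constant. The Gauss map being injective near $[v]$, we get $[v(t)] = [v]$. Write $v(t) = c'(t)v$ for a holomorphic function $c$ with $c(0) = 0$. Then $g(t) = \exp(c(t)v)$, and so $f'(t) = c'(t)\,v_X(f(t))$. By the identity theorem,
\begin{equation}\label{e.tangent}
f'(z) \wedge v_X(f(z)) = 0 \ \mbox{ for all } z \in \C, \quad \mbox{ where } v = f'(0).
\end{equation}
Representatives $f$ can be chosen holomorphically near any point of $\sK_o$, by Proposition \ref{p.basic} (i). So \eqref{e.tangent} holds for every $[f] \in \sK_o$ by continuity.

Now take any $[f] \in \sK_o$. By \eqref{e.tangent}, the vector field $v_X$ is tangent to the curve $f(\BP^1)$. Hence $\exp(\C v)$ preserves this curve and acts on its normalization $\BP^1$. The point $0$ is not fixed, since $v \neq 0$ by Proposition \ref{p.basic} (ii). A nontrivial 1-parameter group acting on $\BP^1$ has at most two fixed points and is transitive on their complement. Therefore $f(\BP^1)$ is the closure of $\exp(\C v)\cdot o$. Finally, the curves $t \mapsto \exp(tv)\cdot o$ with $v \in \fm$ are precisely the geodesics through $o$ of the canonical connection \cite[Chapter XI, Theorem 3.2]{KN}.
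\end{proof}

\section{The VMRT of a compactification of a simple algebraic group}\label{s.group}

For a homomorphism $\lambda: \C^* \to H$, let $\fm_j \subset \fm$ be the subspace on which $\lambda(a)$ acts by $a^j$. We isolate the one property of the adjoint representation that makes the VMRT nonsingular.

\begin{definition}\label{d.extremal}
A nonzero vector $e \in \fm$ is {\em extremal} if there is a homomorphism $\lambda: \C^* \to H$ such that
$$\fm = \fm_{-2} \oplus \fm_{-1} \oplus \fm_0 \oplus \fm_1 \oplus \fm_2 \quad \mbox{ and } \quad \fm_2 = \C e.$$
\end{definition}

The main result of this section is the following.

\begin{theorem}\label{t.embedding}
Suppose that every eigenvector in $\fm$ of a Borel subgroup $B \subset H^0$ is extremal. Then $\tau: \sK_o \to \BP\fm$ is a closed embedding. In particular, $\sC_o$ is nonsingular.
\end{theorem}

Its proof rests on two lemmata. In both, we use the $H$-equivariant map $u \mapsto \exp(u)\cdot o$ to identify a small ball in $\fm$, stable under the circle $\{\lambda(a) \mid |a| = 1\}$, with a neighborhood of $o$. The circle acts linearly in these {\em exponential coordinates}.

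\begin{lemma}\label{l.fiber}
Suppose that the largest weight $k$ of $\lambda: \C^* \to H$ on $\fm$ is positive, and let $0 \neq e \in \fm_k$. Then any point of $\tau^{-1}([e])$ is fixed by $\lambda$ and has a representative $f$ with $f(z) = \exp(ze)\cdot o$ for $z \in \C$. In particular, there is at most one such point.
\end{lemma}

\begin{proof}
The set $\tau^{-1}([e])$ is finite and stable under the connected group $\C^*$, so each of its points $y$ is fixed. Thus $\C^*$ acts on the fiber $\BP^1$ of $\rho$ through $y$, and the restriction $f$ of $\mu$ to this fiber is equivariant. As $f$ is immersive at $y$ with tangent line $\C e$, the weight of the action at $y$ is $k$. Choose the coordinate $z$ on $\BP^1$ so that $y = 0$, the other fixed point is $\infty$, and $f'(0) = e$. Then $\lambda(a)\cdot f(z) = f(a^kz)$. Writing $f(z) = \sum_{j \geq 1} c_jz^j$ in exponential coordinates, we get $c_j \in \fm_{jk}$. Hence $c_j = 0$ for $j \geq 2$, that is, $f(z) = ze$.
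\end{proof}

\begin{lemma}\label{l.immersion}
If $e$ is extremal and $\tau(y) = [e]$, then ${\rm d}_y\tau$ is injective.
\end{lemma}

\begin{proof}
Take $\lambda$ as in Definition \ref{d.extremal}. By Lemma \ref{l.fiber}, $y$ is fixed by $\lambda$ and $y = [f]$ with $f(z) = ze$ in exponential coordinates. If ${\rm d}_y\tau$ is not injective, its kernel contains an eigenvector $\eta \neq 0$ of $\lambda$, of some weight $w$.

We claim that $w \leq -3$. The action on $\sK_o$ lifts to parametrized curves $F$ by $(a \cdot F)(z) = \lambda(a)\cdot F(a^{-2}z)$, and this lift fixes $f$. So $\eta$ is represented by a section $\xi$ of $f^*TX$ that vanishes at $0$ and has weight $w$. In exponential coordinates, this means
$$\xi(z) = \sum_{j \geq 1}\xi_jz^j \quad \mbox{ with } \xi_j \in \fm_{w+2j}.$$
The deformation $\xi$ changes $f'(0) = e$ to first order by $\xi_1$, so ${\rm d}_y\tau(\eta) = 0$ says that $\xi_1 \in \C e$. If $w \geq -2$, then also $\xi_2 \in \C e$, and $\xi_j = 0$ for $j \geq 3$. Thus $\xi = (\alpha z + \beta z^2)e$ for some $\alpha, \beta \in \C$. This is the image of the global vector field $(\alpha z + \beta z^2)\partial_z$ on $\BP^1$, so $\eta = 0$. This contradiction proves the claim.

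By averaging a chart at the fixed point $y$ (H.~Cartan's linearization), we can identify a neighborhood of $y$ in $\sK_o$ with a neighborhood of $0$ in $T_y\sK_o$, equivariantly for the circle. The line $\C\eta$ then gives a holomorphic arc $\gamma: \Delta \to \sK_o$ with
$$\gamma(0) = y, \quad \gamma'(0) = \eta, \quad \lambda(a)\cdot\gamma(s) = \gamma(a^ws) \ \mbox{ for } |a| = 1.$$
Expand its image in the standard affine chart of $\BP\fm$ centered at $[e]$:
$$\tau(\gamma(s)) = \Big[\, e + \sum_{j \geq 1} b_js^j \Big], \qquad b_j \in \fm_{-2} \oplus \fm_{-1} \oplus \fm_0 \oplus \fm_1.$$
Since $\lambda(a)\cdot[e+u] = [e + a^{-2}\lambda(a)u]$, the equivariance of $\tau$ gives $b_j \in \fm_{2+jw}$. For $j \geq 2$ we have $2 + jw \leq -4$, so $b_j = 0$. Also $b_1 = 0$, because ${\rm d}_y\tau(\eta) = 0$. Hence $\tau$ is constant on the nonconstant arc $\gamma$, contradicting the finiteness of $\tau$.
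\end{proof}

\begin{proof}[Proof of Theorem \ref{t.embedding}]
As $\tau$ is finite, we have to show that the cokernel $\sQ$ of $\sO_{\BP\fm} \to \tau_*\sO_{\sK_o}$ is zero. Its support is closed and $B$-stable. If it is nonempty, it contains a $B$-fixed point $[e]$ by Borel's fixed point theorem, and $e$ is extremal by assumption. By Lemmata \ref{l.fiber} and \ref{l.immersion}, the scheme-theoretic fiber of $\tau$ over $[e]$ is empty or a single reduced point. So the fiber of $\tau_*\sO_{\sK_o}$ at $[e]$ is spanned by $1$. Nakayama's lemma gives $\sQ_{[e]} = 0$, a contradiction.
\end{proof}

To obtain a dense orbit, we recall two facts about symmetric spaces of a semisimple group $G$ (\cite{KR}, see also \cite[Section 26]{Ti}). The nilpotent elements of $\fm$ form finitely many $H^0$-orbits. The tori of $G$ that are maximal among those on which $\sigma$ acts by inversion are all $H^0$-conjugate. In type $({\bf G})$, these are the finiteness of the number of nilpotent orbits of $S$ and the conjugacy of its maximal tori.

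\begin{lemma}\label{l.orbit}
Suppose that $G$ is semisimple and that $\exp(\C v)\cdot o$ lies on an algebraic curve for every $[v] \in \sC_o$. Then $H^0$ has a dense orbit in each component of $\sC_o$.
\end{lemma}

\begin{proof}
For $[v] \in \sC_o$, let $A \subset G$ be the Zariski closure of $\exp(\C v)$. This is a connected group on which $\sigma$ acts by inversion. Its Lie algebra therefore lies in $\fm$, and $\dim A = \dim (A\cdot o) = 1$. So either $A$ is the additive group and $v$ is nilpotent, or $A$ is a torus with Lie algebra $\C v$. A torus has only countably many subtori. By the two facts above, $\sC_o$ is a union of countably many $H^0$-orbits. By Baire's theorem, each component contains an orbit of full dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main2}]
Here $H \cong S$ and $\fm = \{(u,-u) \mid u \in \fs\}$ is the adjoint representation on the Lie algebra $\fs$ of $S$. A $B$-eigenvector spans the root space of the highest root $\theta$. It is extremal, with $\lambda$ the coroot $\theta^{\vee}$, because $|\langle\alpha,\theta^{\vee}\rangle| \leq 1$ for every root $\alpha \neq \pm\theta$. So $\sC_o$ is nonsingular by Theorem \ref{t.embedding}. It is irreducible, since $H$ is connected.

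If $\sC_o$ were linear, it would be all of $\BP\fm$ by the irreducibility of the adjoint representation, and $X$ would be a projective space by Proposition \ref{p.linear} (ii). Thus (i) follows from Proposition \ref{p.linear} (i).

By Theorem \ref{t.main1} and its proof, the curve given by any $[f] \in \sK_o$ is the closure of $\exp(\C v)\cdot o$ with $v = f'(0)$. For $v = (u,-u)$, this orbit is the 1-parameter subgroup $\exp(\C u)$ of $S = G/H$. This proves (ii), and (iii) follows from Lemma \ref{l.orbit}.
\end{proof}

\section{Symmetric spaces of simple type}\label{s.simple}

Let $G$ be simple. Then $H^0$ is reductive, and one of the following holds (see \cite[Chapter VIII, Sections 5--7]{He}).
\begin{itemize}
\item[(a)] The $H^0$-module $\fm$ is irreducible.
\item[(b)] We have $\fm = \fm^+ \oplus \fm^-$ with $\fm^{\pm}$ irreducible and dual to each other, and some central homomorphism $\zeta: \C^* \to H^0$ acts on $\fm^{\pm}$ with weight $\pm k$, $k > 0$.
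\end{itemize}

\begin{lemma}\label{l.simple}
Every eigenvector $e \in \fm$ of a Borel subgroup $B \subset H^0$ is extremal.
\end{lemma}

\begin{proof}
Let $T \subset B$ be a maximal torus with Lie algebra $\ft$, and let $\chi$ be the $T$-weight of $e$. Then $\chi \neq 0$. This is clear in case (b). In case (a), $\chi = 0$ would make $\fm$ a trivial $1$-dimensional module, hence central in $\fg$.

The Killing form $\kappa$ of $\fg$ is positive definite on the real span of the cocharacters of $T$. It induces an inner product on characters that is invariant under the Weyl group of $H^0$. In both cases (a) and (b), the weight $\chi$ has multiplicity one in $\fm$ and every weight $\nu$ of $\fm$ satisfies $|\nu| \leq |\chi|$.

As $\kappa$ is nondegenerate on $\fm$, there is $e' \in \fm$ of weight $-\chi$ with $\kappa(e,e') \neq 0$. The element $h := [e,e'] \in \fh$ is fixed by $T$, so it lies in $\ft$. It satisfies $\kappa(t,h) = \chi(t)\kappa(e,e')$ for $t \in \ft$. After rescaling $e'$, we thus have
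$$\nu(h) = 2(\nu,\chi)/(\chi,\chi) \quad \mbox{ for every character } \nu \mbox{ of } T.$$
In particular, $(e,h,e')$ is an $\mathfrak{sl}_2$-triple. Restricting the associated homomorphism ${\rm SL}_2(\C) \to G$ to the diagonal torus, we get $\lambda: \C^* \to T$ whose weights on $\fm$ are the numbers $\nu(h)$. By the Cauchy--Schwarz inequality, $|\nu(h)| \leq 2$, and $\nu(h) = 2$ only for $\nu = \chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main3}]
Type $({\bf G})$ was covered in the proof of Theorem \ref{t.main2}. In type $({\bf S})$, the variety $\sC_o$ is nonsingular by Lemma \ref{l.simple} and Theorem \ref{t.embedding}. Assume that $X$ is not a projective space. The components of $\sC_o$ are $H^0$-stable and permuted transitively by $H$. By Proposition \ref{p.linear}, either all of them are Gauss-nondegenerate, or all of them are projectivizations of proper submodules of $\fm$. This gives (i).

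We claim that the curve given by any $[f] \in \sK_o$ is the closure of $\exp(\C f'(0))\cdot o$. In the first case of (i), this was shown in the proof of Theorem \ref{t.main1}. In the second case, it is Lemma \ref{l.fiber} applied to $\lambda = \zeta^{\pm 1}$. This proves (ii), and (iii) follows from Lemma \ref{l.orbit}.
\end{proof}

\end{document}
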